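\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\eps}{\varepsilon}

\title{The Jones representation of shape $(n-m,m)$\\
is not faithful for $n\geq 3m+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jones representations of the braid group $B_n$ are indexed by the
partitions of $n$, and the partition $(n-1,1)$ gives the Burau
representation. Bigelow proved that this one has a kernel for $n\geq 5$.
We show that the representation of shape $(n-m,m)$ has a kernel for every
$m\geq1$ and $n\geq 3m+3$, and for infinitely many $m$ already when
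$n=3m+2$. We also find a kernel for every shape with at least $(5n+2)/7$
boxes in its first row or column. As a consequence, a faithful
representation of $B_n$ in which the generators are diagonalizable with two
eigenvalues must have dimension exponential in $n$.
\end{abstract}

\section{Introduction}

The Burau representation belongs to a family of representations of the braid
group $B_n$, one for each partition of $n$. We start with their definition.
Details can be found in \cite{jones} and \cite{mathas}.

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $B_n$, and
let $P_n$ be the pure braid group. A partition $\lambda$ is identified with
its Young diagram, so that $\lambda_1$ is the length of the first row. Its
transpose is written $\lambda'$.

\begin{defn}
The Hecke algebra $H_n$ is the quotient of the group algebra $\Q(t)B_n$ by
the relations $(\sigma_i-1)(\sigma_i+t)=0$. It is semisimple, with one simple
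module for each partition $\lambda$ of $n$. The action of $B_n$ on this
module is the \emph{Jones representation} $\pi_\lambda$. The labelling is
such that $\pi_{(n)}$ is trivial and $\pi_{(n-1,1)}$ is the reduced Burau
representation.
\end{defn}

The Burau representation was shown to be unfaithful by Moody \cite{moody} for
$n\geq9$, by Long and Paton \cite{lp} for $n\geq6$, and by Bigelow
\cite{bigelow} for $n\geq 5$. A recent preprint of Bharathram, Birman and
Brendle \cite{bbb} proves that it is faithful for $n=4$, which was the last
case. Much less is known about other shapes. Hooks give exterior powers of the
Burau representation, so they inherit its kernel. Rectangles give
representations which, up to scalars, factor through the mapping class group
of a punctured sphere \cite{jones}. As far as we know, no other $\pi_\lambda$
has been shown to be unfaithful; see \cite[Section 3]{survey} for the
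question. The first case is $\pi_{(n-2,2)}$. It is a quotient of a
specialization of the Lawrence--Krammer representation \cite{lawrence,lk},
which is faithful before it is specialized \cite{linear,krammer}.

Our main result contains Bigelow's theorem as the case $m=1$.

\begin{thm}\label{tworow}
Let $m\geq1$ and $n\geq 3m+3$. Then $\pi_{(n-m,m)}$ is not faithful. In fact
some non-trivial braid lies in the kernel of $\pi_{(n-j,j)}$ for all
$j\leq m$. The same holds for $n=3m+2$ if $m=1$ or $m\equiv2\pmod 3$.
\end{thm}

For example, $\pi_{(n-2,2)}$ is not faithful for any $n\geq 8$. For shapes
with any number of rows we obtain a slightly smaller range.

\begin{thm}\label{allshapes}
Let $m\geq1$ and $n\geq \frac72m+1$. Then some non-trivial braid in $B_n$
lies in the kernel of $\pi_\lambda$ for every $\lambda$ with
$\lambda_1\geq n-m$ or $\lambda'_1\geq n-m$.
\end{thm}

\begin{cor}\label{dimension}
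Let $n\geq5$ and $r=\lfloor n/2\rfloor$. Let $\rho$ be a faithful
finite-dimensional representation of $B_n$, over any field, such that
$\rho(\sigma_1)$ is diagonalizable with at most two eigenvalues. Then
\[
\dim\rho\geq\binom{r}{\lfloor r/2\rfloor+1}.
\]
\end{cor}

This bound has order $2^{n/2}/\sqrt n$. By contrast, three eigenvalues are
enough for the Lawrence--Krammer representation, of dimension $n(n-1)/2$.

As in \cite{moody,lp,bigelow}, we look for braids which commute in the
representation but not in the group. The reason they commute is different.
Think of the boxes below the first row of $\lambda$ as particles sitting on
the strands, at most one to a strand. A braid in the kernel of the Burau
representation does nothing unless two particles lie on the strands it
involves. We arrange several such braids so that there are not enough
particles to go round. The following groups keep track of the count.

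\begin{defn}
Let $m\geq1$ and $2\leq d\leq\infty$. Define $K_d(n,m)$ to be the
intersection of the kernels of the $\pi_\lambda$, where $\lambda$ runs over
the partitions of $n$ with at most $d$ rows and with $\lambda_1\geq n-m$.
\end{defn}

Thus $K_d(n,1)$ is the kernel of the Burau representation, and it contains
$K_d(n,m)$. Setting $t=1$ shows that its elements are pure, and taking
determinants shows that they have exponent sum zero. We have two ways to
increase $m$.

\begin{thm}\label{glue}
If $K_d(p,j)$ and $K_d(q,k)$ are non-trivial, then so is $K_d(p+q-1,j+k)$.
\end{thm}

\begin{thm}\label{cable}
Let $u\geq2$ and $k\geq1$, and put
\[
(w_1,w_2,w_3,w_4)=(ku,\,1,\,u-1,\,u-1).
\]
Let $j_1,\dots,j_4$ be non-negative integers with sum $j$. Suppose that
$K_2(w_i+2j_i+1,\,j_i)$ is non-trivial for each $i$ with $j_i>0$. Then
$K_2\bigl((k+2)u+2j,\ j+1\bigr)$ is non-trivial.
\end{thm}

These are proved in Sections \ref{GLUE} and \ref{CABLE}. In
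Section~\ref{MAIN} we apply them repeatedly, starting from the theorem of
\cite{bigelow} that $K_d(5,1)\neq1$. We do not use \cite{bbb}. The device of
intersecting normal subgroups by taking commutators goes back to Long
\cite{long}.

All actions are left actions. We write $B_n\subset B_{n+1}$ for the inclusion
which adds a straight strand on the right.

\section{Proof of Theorem \ref{glue}}\label{GLUE}

For $i<j$ let
\[
A_{ij}=A_{ji}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,
\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}.
\]
Let $U_x\subset P_n$ be the group of pure braids which become trivial when
strand $x$ is deleted. It is normal in $P_n$, and it is free with basis
$\{A_{ix}: i\neq x\}$; see \cite{birman}. All of our kernel elements will be
found in such a group, where it is easy to see that they are non-trivial.

\begin{lem}\label{push}
If $K_d(n,m)$ is non-trivial, then it contains a non-trivial element of
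$U_x$, for each $x$.
\end{lem}

\begin{proof}
The groups $U_x$ are conjugate in $B_n$, so we may take $x=n$. Let $\beta$ be
a non-trivial element of $K_d(n,m)$. Regard $B_n$ as the mapping class group
of a punctured disc. Then $A_{in}$ is the Dehn twist about the boundary of a
neighborhood of an arc joining punctures $i$ and $n$. These $n-1$ arcs meet
only at puncture $n$, and the complement of their union is an annulus.

Suppose $\beta$ commutes with every $A_{in}$. Then it preserves each arc up
to isotopy. By the Alexander method \cite[Section 2.3]{fm}, it is a power of
the Dehn twist about the boundary. This is impossible, since $\beta$ is
non-trivial and has exponent sum zero. So the commutator of $\beta$ with some
$A_{in}$ is non-trivial, and it lies in both $K_d(n,m)$ and $U_n$.
\end{proof}

Next we recall Jimbo's action of $H_n$ on tensor space \cite{jimbo}. Take the
$\Q(t)$--vector space whose basis is the set of words of length $n$ in the
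letters $0\leq a<d$. The generator $\sigma_i$ acts on the letters in
positions $i$ and $i+1$ by
\[
(a,b)\longmapsto
\begin{cases}
(a,b)&\text{if }a=b,\\
(b,a)&\text{if }a<b,\\
t\,(b,a)+(1-t)(a,b)&\text{if }a>b.
\end{cases}
\]
The rearrangements of a given word span a permutation module $M^\mu$, where
the partition $\mu$ records the multiplicities of the letters. By Young's
rule, $\pi_\lambda$ occurs in $M^\mu$ if and only if $\lambda$ dominates
$\mu$; see \cite{mathas}. This gives the following description.

\begin{lem}\label{words}
A braid lies in $K_d(n,m)$ if and only if it fixes every word with at most
$m$ non-zero letters. In particular $K_d(n,m)\subset K_d(n+1,m)$.\qed
\end{lem}

We now prove Theorem~\ref{glue}. Put $n=p+q-1$. By Lemma~\ref{push} we can
choose non-trivial braids $\alpha\in K_d(p,j)\cap U_p$ and
$\beta\in K_d(q,k)\cap U_1$. Place $\alpha$ on strands $1,\dots,p$ and
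$\beta$ on strands $p,\dots,n$. In the free group $U_p\subset P_n$, the braid
$\alpha$ is a word in the $A_{ip}$ with $i<p$, and $\beta$ is a word in the
$A_{ip}$ with $i>p$. Therefore their commutator is non-trivial.

Consider the set of words with at most $j+k$ non-zero letters. Let $X$ be the
subset of those having more than $j$ non-zero letters in positions
$1,\dots,p$. Let $Y$ be the subset of those having more than $k$ in positions
$p,\dots,n$. The two ranges share only one position, so a word in $X\cap Y$
would have at least $(j+1)+(k+1)-1$ non-zero letters. Hence $X$ and $Y$ are
disjoint.

The braid $\alpha$ preserves the span of $X$, and by Lemma~\ref{words} it
fixes every other word in our set. The same is true of $\beta$ and $Y$. So
the actions of $\alpha$ and $\beta$ on the span of our set commute, and their
commutator lies in $K_d(n,j+k)$.

\section{Proof of Theorem \ref{cable}}\label{CABLE}

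For $\gamma\in P_5$ and a sequence $w=(w_1,\dots,w_4)$ of positive integers,
let $\gamma^{w}$ be the \emph{cable} obtained by replacing the $i$th strand
in a diagram of $\gamma$ by $w_i$ parallel strands, for $i\leq4$. The fifth
strand is left single. The map $\gamma\mapsto\gamma^w$ is a homomorphism. It
is injective, since the extra strands can be deleted again.

The proof has two parts. First we find a cable in the kernel of the Burau
representation. Then we widen its bundles of parallel strands, and use the
hypothesis of the theorem to confine particles to them.

\begin{lem}\label{relation}
Let $w$ be as in Theorem~\ref{cable}. There is a non-trivial braid $\gamma$
in the commutator subgroup of $U_5\subset P_5$ such that $\gamma^w$ lies in
the kernel of the Burau representation of $B_{(k+2)u}$.
\end{lem}

The construction is modelled on the six-strand example at the end of
\cite{bigelow}, which corresponds to $k=1$ and $u=2$.

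\begin{proof}
The braid group acts on tuples of elements of any group by
\[
\sigma_i\colon(g_i,g_{i+1})\longmapsto(g_ig_{i+1}g_i^{-1},\,g_i).
\]
The full twist on a set of consecutive strands conjugates each of the
corresponding entries by their product. In particular $\sigma_i^2$ fixes a
tuple if and only if $g_i$ and $g_{i+1}$ commute.

We apply this to affine maps $g_i(z)=t_iz+y_i$ over a field, with fixed
\emph{ratios} $t_i\neq0,1$. Call the fixed point of $g_i$ its \emph{center}.
Two such maps commute if and only if they have the same center. Pure braids
act linearly on the space $E$ of vectors $(y_i)$, by the Gassner
representation. When all the ratios equal $t$, the whole braid group acts
linearly, and this is the unreduced Burau representation.

Take five strands, and put $a=t_2t_3$, $b=t_1$ and $c=t_4t_5$. Define
\[
\phi=(\sigma_1\sigma_2)^{-3}\,\sigma_2^{2(k+1)}\,\sigma_4^{-2k},\qquad
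X=A_{25}=\sigma_4\sigma_3\sigma_2^2\sigma_3^{-1}\sigma_4^{-1},\qquad
Y=\phi\,\sigma_3^2\,\phi^{-1}.
\]
The braid $X$ never changes $g_1$, and it fixes a tuple if and only if $g_2$
and $g_5$ commute. The braid $\sigma_3^2$ changes only $g_3$ and $g_4$, and
it preserves their product. So the image of $\sigma_3^2-1$ on $E$ is the line
spanned by
\[
v=(0,\,0,\,t_3,\,-1,\,0),
\]
and the image of $Y-1$ is the line $L$ spanned by $\phi(v)$.

In the tuple $v$, the maps $g_1$, $g_2$ and $g_5$ have center $0$, and
\[
g_2g_3(z)=a(z+1),\qquad g_1g_2g_3(z)=ab(z+1),\qquad g_4g_5(z)=cz-1.
\]
Hence the first, second and fifth entries of $\phi(v)$ have centers
\begin{align*}
z_1&=(g_1g_2g_3)^{-1}(0)=-1,\\
z_2&=(g_1g_2g_3)^{-1}(g_2g_3)^{k+1}(0)=b^{-1}(1+a+\dots+a^k)-1,\\
z_5&=(g_4g_5)^{-k}(0)=c^{-1}+\dots+c^{-k}.
\end{align*}

Suppose first that the $t_i$ are independent variables. Then $z_2\neq z_5$,
so $X$ moves $\phi(v)$. But it does not change the first coordinate of
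$\phi(v)$, which is non-zero. So $X$ does not preserve $L$, and therefore $X$
and $Y$ do not commute in $P_5$.

The braid $X'=YXY^{-1}$ lies in $U_5$, and $X$ belongs to a basis of this
free group. If $X'$ commuted with $X$ it would be a power of $X$, and
comparing exponent sums would give $X'=X$. Thus $X$ and $X'$ do not commute,
and they generate a free group of rank two. Let $\gamma$ be any non-trivial
element of its second derived subgroup.

Now take $t_i=t^{w_i}$ for $i\leq4$, and $t_5=t$. Then $a=c=t^u$ and $b=a^k$,
so
\[
z_2=a^{-k}+\dots+a^{-1}=z_5.
\]
Thus $X$ fixes $\phi(v)$, and the group $\langle X,Y\rangle$ preserves $L$.
Its actions on $L$ and on $E/L$ are abelian, the latter because $Y$ acts
trivially on $E/L$. Automorphisms which are trivial on both $L$ and $E/L$
commute with each other. It follows that $\gamma$ acts trivially on $E$.

It remains to pass to the cable. Take a tuple of $(k+2)u$ affine maps of
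ratio $t$, divided into five blocks of lengths $w_1,\dots,w_4,1$. Let $g_i$
be the product of the $i$th block, which has ratio $t_i$. When two blocks
cross, one of them is unchanged, and every entry of the other is conjugated
by the product of the first, or by its inverse. So $\gamma^w$ conjugates all
entries of the $i$th block by a single affine map $h_i$, and it acts on
$(g_1,\dots,g_5)$ as $\gamma$ does. The ratio of $h_i$ is a monomial in
$t_1,\dots,t_5$ whose exponents are linking numbers of strands of $\gamma$.
These vanish, because $\gamma$ is a product of commutators of pure braids.
Thus $h_i$ is a translation. It commutes with $g_i$, whose ratio is not $1$,
so it is the identity. Hence $\gamma^w$ fixes the tuple.
\end{proof}

For the second part we use the Temperley--Lieb category over $\Q(s)$, where
$t=s^{-4}$. Its morphisms are linear combinations of tangle diagrams, up to
regular isotopy and the Kauffman bracket relations with variable $s$. A
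closed loop has the value $\delta=-s^2-s^{-2}$. Crossingless diagrams without
loops form a basis, and $\otimes$ places diagrams side by side. We need the
following standard facts; see \cite{ghj,jones,kl}.

The algebra $\TL_n$ of morphisms from $n$ points to $n$ points is semisimple.
It is a quotient of $H_n\otimes\Q(s)$, where $\sigma_i$ is sent to $s^{-1}$
times a crossing. This scalar has no effect on braids of exponent sum zero.
The simple modules are the $\pi_{(n-i,i)}$. The basis diagrams with at most
$n-2j$ through-strands span an ideal $I_n^j$, which is the annihilator of the
sum of the $\pi_{(n-i,i)}$ with $i<j$. So, for a braid $\beta$ of exponent
sum zero,
\begin{equation}\label{ideal}
\beta\in K_2(n,m)\quad\Longleftrightarrow\quad\beta-1\in I_n^{m+1}.
\end{equation}
By semisimplicity, $I_n^j$ has an identity element $\eps_n^j$, which is a
central idempotent of $\TL_n$. Note that $\eps_n^0=1$.

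Finally, the category is braided, so morphisms slide along bundles of
parallel strands. In particular, if $N=(N_1,\dots,N_4)$ and $C_i$ is a
morphism from $w_i$ points to $N_i$ points, then
\begin{equation}\label{slide}
\gamma^{N}\,(C_1\otimes\dots\otimes C_4\otimes1)
=(C_1\otimes\dots\otimes C_4\otimes1)\,\gamma^{w}.
\end{equation}

\begin{lem}\label{trap}
If $D\in I_{p+1}^{j+1}$, then
$(\eps_p^j\otimes1)D=D=D(\eps_p^j\otimes1)$.
\end{lem}

\begin{proof}
By linearity and reflection, it is enough to prove the first equality for a
basis diagram $D$. At least $j+1$ arcs of $D$ have both ends in the target,
and at most one of these ends at the last point. Therefore
$D=(C\otimes1)D'$, where $C$ is a diagram from $p-2l$ points to $p$ points
and $l\geq j$. Here $C$ consists of the other $l$ arcs together with
through-strands. If $C^*$ is its reflection, then $CC^*\in I_p^j$ and
$CC^*C=\delta^lC$. Hence $\eps_p^jC=C$.
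\end{proof}

We can now prove Theorem~\ref{cable}. Put
\[
N_i=w_i+2j_i,\qquad T=(k+2)u,\qquad n=T+2j=N_1+\dots+N_4+1.
\]
Divide the first $n-1$ strands into four consecutive blocks of sizes
$N_1,\dots,N_4$. Let $\eps_i\in\TL_n$ be the idempotent $\eps_{N_i}^{j_i}$
placed on the $i$th block, and let $\eps=\eps_1\eps_2\eps_3\eps_4$.

Let $\gamma$ be given by Lemma~\ref{relation}. Then $\gamma^N$ is a
non-trivial element of $U_n$. Both $\gamma^N$ and $\gamma^w$ have exponent
sum zero, since they are products of commutators. By sliding, $\gamma^N$
commutes with every $\eps_i$. We claim that
\begin{equation}\label{inside}
(\gamma^N-1)\,\eps\in I_n^{j+2}.
\end{equation}
Indeed, $\eps_{N_i}^{j_i}$ is a linear combination of diagrams with at most
$w_i$ through-strands. Each of these factors through exactly $w_i$ points,
after inserting loops and dividing by a power of $\delta$ if necessary. So
$\eps$ is a linear combination of products $CD$, where
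$C=C_1\otimes\dots\otimes C_4\otimes1$ is as in \eqref{slide} and $D$ is a
morphism from $n$ points to $T$ points. By \eqref{slide},
\[
(\gamma^N-1)\,CD=C\,(\gamma^w-1)\,D.
\]
By Lemma~\ref{relation} and \eqref{ideal} we have $\gamma^w-1\in I_T^2$. So
every term on the right has at most $T-4=n-2(j+2)$ through-strands. This
proves \eqref{inside}.

Now let $i$ be such that $j_i>0$. By hypothesis and Lemma~\ref{push}, there
is a non-trivial braid $f_i\in K_2(N_i+1,j_i)\cap U_{N_i+1}$. Choose a cabled
braid $\theta_i$ which permutes the four blocks so as to put the $i$th one
last, and which does not involve strand $n$. Define
\[
\beta_i=\theta_i^{-1}\,(1\otimes f_i)\,\theta_i,
\]
where $f_i$ occupies the last $N_i+1$ strands. This is a non-trivial element
of $U_n$ with exponent sum zero. Sliding the idempotents through $\theta_i$,
we see that $\beta_i$ commutes with $\eps_l$ for $l\neq i$. By \eqref{ideal}
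and Lemma~\ref{trap} we also have
\begin{equation}\label{outside}
\eps_i(\beta_i-1)=\beta_i-1=(\beta_i-1)\eps_i.
\end{equation}
In particular $\beta_i$ commutes with $\eps_i$.

Let $\Gamma$ be the group generated by $\gamma^N$ and the $\beta_i$. It is
free, being a subgroup of $U_n$. Its elements have exponent sum zero and
commute with all four idempotents. The following are therefore normal
subgroups of $\Gamma$:
\[
\Gamma_0=\{\beta\in\Gamma:(\beta-1)\eps\in I_n^{j+2}\},\qquad
\Gamma_i=\{\beta\in\Gamma:(\beta-1)(1-\eps_i)=0\}\quad(1\leq i\leq4).
\]
All five are non-trivial. We have $\gamma^N\in\Gamma_0$ by \eqref{inside}. If
$j_i>0$ then $\beta_i\in\Gamma_i$ by \eqref{outside}, and if $j_i=0$ then
$\Gamma_i=\Gamma$.

Two non-trivial normal subgroups of a free group have non-trivial
intersection. To see this, pick a non-trivial element of each. Either their
commutator is non-trivial, or they commute and so have a common non-trivial
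power. It follows that some $\beta\neq1$ lies in all of
$\Gamma_0,\dots,\Gamma_4$. Then $\beta-1=(\beta-1)\eps_i$ for each $i$, so
\[
\beta-1=(\beta-1)\eps\in I_n^{j+2}.
\]
By \eqref{ideal}, $\beta$ lies in $K_2(n,j+1)$, as required.

\section{Proof of Theorems \ref{tworow} and \ref{allshapes}}\label{MAIN}

We begin with Theorem~\ref{tworow}. By Lemma~\ref{words}, it is enough to
show that $K_2(n,m)\neq1$ for the least value of $n$ which the theorem
allows. For $m=1$ this is Bigelow's theorem that $K_2(5,1)\neq1$.

Apply Theorem~\ref{cable} with $u=2$ and $k=1$, so that $w=(2,1,1,1)$, and
with $(j_1,\dots,j_4)=(1,0,0,0)$. Its hypothesis is that $K_2(5,1)\neq1$, and
its conclusion is that
\[
K_2(8,2)\neq1.
\]
Next we show by induction on $k\geq1$ that $K_2(9k-1,3k-1)\neq1$. We have
just proved the case $k=1$. For the inductive step, apply
Theorem~\ref{cable} with
\[
u=3,\qquad w=(3k,1,2,2),\qquad(j_1,\dots,j_4)=(3k-1,0,1,1).
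\]
The hypotheses are that $K_2(9k-1,3k-1)$ and $K_2(5,1)$ are non-trivial. Here
$j=3k+1$ and $(k+2)u+2j=9k+8$, so the conclusion is that
$K_2(9k+8,3k+2)\neq1$. This completes the induction. In other words,
\[
K_2(3m+2,m)\neq1\qquad\text{for all }m\equiv2\pmod3.
\]

The remaining values of $m$ follow from Theorem~\ref{glue}. If
$m\equiv0\pmod3$, apply it to $K_2(3m-1,m-1)$ and $K_2(5,1)$. If
$m\equiv1\pmod 3$ and $m\geq4$, apply it to $K_2(3m-4,m-2)$ and $K_2(8,2)$.
In both cases we get $K_2(3m+3,m)\neq1$. This proves Theorem~\ref{tworow}.

We turn to Theorem~\ref{allshapes}. The only partition of $8$ with
$\lambda_1\geq6$ and more than two rows is $(6,1,1)$, and $\pi_{(6,1,1)}$ is
the exterior square of the Burau representation. Hence
$K_\infty(8,2)=K_2(8,2)$ is non-trivial. So is $K_\infty(5,1)=K_2(5,1)$.
Repeated use of Theorem~\ref{glue} gives
\[
K_\infty(7l+1,2l)\neq1\quad(l\geq1),\qquad
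K_\infty(7l+5,2l+1)\neq1\quad(l\geq0).
\]
By Lemma~\ref{words}, $K_\infty(n,m)\neq1$ whenever $n\geq\frac72m+1$. This
deals with the shapes having $\lambda_1\geq n-m$. The representation
$\pi_{\lambda'}$ is obtained from $\pi_\lambda$ by substituting $t^{-1}$ for
$t$ and then multiplying each generator by $-t$. So the two kernels contain
the same braids of exponent sum zero. This proves Theorem~\ref{allshapes}.

\begin{proof}[Proof of Corollary~\ref{dimension}]
If some positive power $\rho(\sigma_1)^e$ were a scalar, then
$\sigma_1^e\sigma_2^{-e}$ would lie in the kernel. So there are two
eigenvalues, and their ratio is not a root of unity. Rescale the generators
so that the eigenvalues are $1$ and $-\tau$. This does not change $\rho$ on
braids of exponent sum zero. Since $\tau$ is not a root of unity, the Hecke
algebra with parameter $\tau$ is split semisimple. Its simple modules are the
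specializations of the Specht modules, which are $\Z[t,t^{-1}]$--forms of the
$\pi_\lambda$; see \cite{mathas}.

Put $l=\lfloor r/2\rfloor=\lfloor n/4\rfloor$. For $n\geq5$ we have $l\geq1$
and $n\geq\frac72l+1$. By Theorem~\ref{allshapes}, $\rho$ must have a summand
whose shape satisfies $\lambda_1<n-l$ and $\lambda_1'<n-l$. This summand has
the same dimension as the irreducible complex representation $V$ of the
symmetric group with shape $\lambda$.

Consider the $r$ commuting transpositions $(2i-1,2i)$. For
$S\subset\{1,\dots,r\}$, let $V_S$ be the joint eigenspace on which those
indexed by $S$ act as $-1$ and the others act as $1$. Its dimension depends
only on $|S|$. Both $\lambda$ and $\lambda'$ have at most $n-l-1$ rows, so
both dominate $(2^{l+1},1^{n-2l-2})$. By Young's rule, $V$ contains a
non-zero vector fixed by $l+1$ of the transpositions, and also one negated by
$l+1$ of them. So $V_S\neq0$ for some $S$ with $|S|\leq r-l-1\leq l$, and for
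some $S$ with $|S|\geq l+1$.

Each adjacent transposition commutes with all but at most two of our $r$
transpositions, so it changes $|S|$ by at most two. If $V_S$ were zero
whenever $|S|$ is $l$ or $l+1$, then the sum of the $V_S$ with $|S|\geq l+2$
would be a proper non-zero submodule of $V$. This is impossible, so
$\dim V\geq\min\bigl\{\binom rl,\binom r{l+1}\bigr\}=\binom r{l+1}$.
\end{proof}

In the smallest new case, the kernel element is a single commutator. Take
$\gamma$ from Lemma~\ref{relation} with $k=1$ and $u=2$, and replace its
first strand by four parallel strands to get $\gamma^N\in B_8$. Let $\beta_1$
be the braid of Section~\ref{CABLE}, which is a Burau kernel element on these
four strands and the eighth. By \eqref{inside} and \eqref{outside}, the two
braids commute in $\pi_{(6,2)}$. Deleting strands $5$, $6$ and $7$ kills
$\gamma^N$ but not $\beta_1$. So they have no common non-trivial power, and
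they do not commute in the free group $U_8$.

\begin{rem}
We have not determined exactly which $\pi_\lambda$ are faithful. Among shapes
with two rows, Theorem~\ref{tworow} says nothing when $2m<n\leq3m+1$, a range
which includes $(3,2)$, $(4,2)$ and $(5,2)$. It also omits some shapes with
$n=3m+2$, the first being $(8,3)$. In particular we do not decide whether
$B_n$ embeds in $\TL_n$ or in $H_n$. Ito \cite{ito} showed that a kernel for
the map to $\TL_n$ would give a non-trivial knot with trivial Jones
polynomial. (The preprint \cite{cc} claims that there is no such knot; we
have not checked it and do not use it.) By Long's theorem \cite{long}, $B_n$
embeds in $\TL_n$ only if one of the $\pi_{(n-m,m)}$ is faithful.
Theorem~\ref{tworow} shows that any such $m$ must exceed $n/3-1$.
\end{rem}

\end{document}
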